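# A short proof of the weighted reduction principle for ranks of long-range dependent time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betken and Wendler obtained the limits of rank-based change-point statistics for long-range dependent data from a reduction principle for the sequential empirical process of the ranks in a weighted supremum norm. We give a short, self-contained proof of this principle, both under stationarity and under local alternatives. It rests on a dyadic second moment bound and on the fact that the rank process is dominated, point by point, by the ordinary empirical process. No earlier reduction principle and no weighted estimate for empirical quantiles is used. Under stationarity, the argument covers every weight exponent below $1/2$ instead of $1/3$. The conditions that tie this exponent to the strength of the dependence turn out to be unnecessary.

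## 1. Introduction

Suppose that observations $X_1,\dots,X_n$ with ranks $R_1,\dots,R_n$ are to be tested for a shift in location at an unknown time. A rank test with scores $a(1),\dots,a(n)$ rejects the hypothesis of stationarity for large values of

$$
S_n(a):=\max_{1\le k<n}|S_{k,n}(a)|,\qquad S_{k,n}(a):=\sum_{i=1}^k a(R_i)-\frac kn\sum_{i=1}^n a(i).
$$

Each $S_{k,n}(a)$ is an integral of the rank process

$$
\hat G_k(x-)-\frac kn\hat G_n(x-),\qquad \hat G_k(x):=\sum_{i=1}^k 1_{\{R_i/(n+1)\le x\}}.
$$

Unbounded scores, such as those of Van der Waerden, call for an approximation of this process in a norm that puts extra weight near $x=0$ and $x=1$.

The use of weighted norms for rank statistics goes back to Pyke and Shorack (1968). For long-range dependent subordinated Gaussian sequences, Dehling and Taqqu (1989) showed that the sequential empirical process reduces to the leading term of its Hermite expansion, and Buchsteiner (2015) added weights. Dehling, Rooch and Taqqu (2013, 2017) treated the Wilcoxon scores. General scores were handled by Betken and Wendler (2022). Their main results, Theorems 3.1 and 3.2 in the arXiv version, are weighted reduction principles for the rank process under stationarity and under local alternatives.

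Their proof is the only one we know of. It starts from Buchsteiner's theorem, which is proved by chaining along partitions adapted to the weight, followed by a second chaining in time. It then substitutes an interpolated empirical quantile function and estimates how much this distorts the weight. The distortion costs powers of $n$, which leads to rate conditions on the weight exponent. Local alternatives require, in addition, a random transformation of the data, a second reduction principle and four lemmas.

We keep the weight and the empirical quantiles apart. Convergence in a weighted norm follows from *convergence without weight* together with *boundedness for a stronger weight*. In the first task, substituting quantiles is harmless. In the second, quantiles are not needed at all: the $j$ smallest observations and the observations below a fixed threshold form nested sets, and this bounds the rank process by the empirical process at a deterministic point. The required facts about the empirical process come from applying the Cauchy–Schwarz inequality to dyadic rectangles.

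The individual tools are classical. The variance bound (6) is essentially Lemma 3.1 of Dehling and Taqqu (1989). The dyadic method is due to Rademacher (1922) and Menchoff (1923); see Móricz (1976, 1977) for dependent sums and for several parameters. Lemma 2.1(b) is the representation used by Pyke and Shorack (1968). Comparing ranks with fixed thresholds, as in Lemma 2.1(c), is in the spirit of Hájek (1961) and Dupač and Hájek (1969). Our contribution is the way these tools are combined.

Section 2 fixes the notation and contains the deterministic part of the argument. The results are stated in Section 3 and proved in the appendix.

## 2. Preliminaries

Throughout, $n\ge2$ and $k$ ranges over $\{0,\dots,n\}$. The letter $C$ denotes constants that do not depend on $n$, $k$ or $x$. For a sequence $\alpha_0,\dots,\alpha_n$ we write

$$
\alpha_k^\circ:=\alpha_k-\frac kn\alpha_n .
$$

This operation is linear, removes terms proportional to $k$, and satisfies $\max_k|\alpha_k^\circ|\le2\max_k|\alpha_k|$. With

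$$
Q_k(x):=\hat G_k(x-)=\#\{i\le k: R_i<(n+1)x\},
$$

the rank process is $Q_k^\circ(x)$.

### 2.1. Weighted norms and ranks

Put $w(x):=\min\{x,1-x\}$. For a family of functions $\Delta_k$ on $(0,1)$, let

$$
\|\Delta\|_\lambda:=\max_k\sup_{0<x<1}w(x)^{-\lambda}|\Delta_k(x)|.
$$

We omit $x=0$ and $x=1$, where all processes in our theorems vanish. The norm increases with $\lambda$. For $0\le\lambda<\mu$, the identity $w^{-\lambda}|\Delta|=|\Delta|^{1-\lambda/\mu}(w^{-\mu}|\Delta|)^{\lambda/\mu}$ gives

$$
\|\Delta\|_\lambda\le\|\Delta\|_0^{1-\lambda/\mu}\,\|\Delta\|_\mu^{\lambda/\mu}. \tag{1}
$$

The next lemma contains everything we need to know about ranks.

**Lemma 2.1.** *Let $X_1,\dots,X_n$ be distinct, put $K_k(y):=\#\{i\le k:X_i\le y\}$, and let $0<x<1$.*

*(a) For all $k$, $|Q_k^\circ(x)|\le\lfloor(n+1)w(x)\rfloor$.*

*(b) There is a $y\in\mathbb R$ such that $Q_k(x)=K_k(y)$ for all $k$ and $|K_n(y)-nx|\le1$.*

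*(c) For every $y\in\mathbb R$,*

$$
\max_k|Q_k^\circ(x)|\le2+4\max_k|K_k(y)-kx|.
$$

*Proof.* The integer $j:=Q_n(x)$ satisfies $(n+1)x-1\le j<(n+1)x$. Hence $|j-nx|\le1$ and $\min\{j,n-j\}\le(n+1)w(x)$.

Both $Q_k(x)$ and $kj/n$ lie in $[0,j]$, and both $k-Q_k(x)$ and $k-kj/n$ lie in $[0,n-j]$. This proves (a).

For (b), let $y$ be the $j$-th smallest observation, or any number below all observations if $j=0$.

For (c), note that one of the sets $\{i:R_i\le j\}$ and $\{i:X_i\le y\}$ contains the other. Therefore

$$
|Q_k(x)-K_k(y)|\le|j-K_n(y)|\le1+|K_n(y)-nx|.
$$

It follows that $\max_k|Q_k(x)-kx|\le1+2\max_k|K_k(y)-kx|$, and applying $^\circ$ gives (c). ∎

### 2.2. Long-range dependence

Let $H_q$, $q\ge0$, be the Hermite polynomials with leading coefficient $1$. They form an orthogonal basis of $L^2$ of the standard normal law. We work in the model of Betken and Wendler (2022).

**Assumption 1.** The sequence $(\xi_i)$ is stationary and Gaussian with standard normal marginals. Its autocovariances satisfy $\gamma(i)\sim i^{-D}L(i)$ as $i\to\infty$, where $D>0$ and $L$ is slowly varying. For a measurable function $G$, the variables $Y_i:=G(\xi_i)$ have a continuous distribution function $F$. The Hermite rank

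$$
r:=\min\{q\ge1:\ \mathrm E[1_{\{Y_1\le y\}}H_q(\xi_1)]\ne0\text{ for some }y\}
$$

satisfies $rD<1$.

The variables $U_i:=F(Y_i)$ are uniformly distributed. For $x\in[0,1]$, define

$$
N_k(x):=\sum_{i\le k}1_{\{U_i\le x\}},\qquad J(x):=\frac1{r!}\mathrm E[1_{\{U_1\le x\}}H_r(\xi_1)],
$$

$$
T_k:=\sum_{i\le k}H_r(\xi_i),\qquad d_n^2:=\operatorname{Var}T_n .
$$

In the notation of Betken and Wendler, $d_n=d_{n,r}$ and $J(x)=J_r(F^-(x))/r!$, where $F^-$ is the quantile function.

The proofs of our theorems use two standard facts (see Taqqu, 1975):

$$
\mathrm E[H_p(\xi_i)H_q(\xi_j)]=1_{\{p=q\}}\,q!\,\gamma(i-j)^q,\qquad d_n^2\sim c_{r,D}\,n^{2-rD}L(n)^r, \tag{2}
$$

where $c_{r,D}>0$. The second follows from the first by Karamata's theorem. Thus $d_n$ is regularly varying with index $H:=1-rD/2\in(1/2,1)$. In particular, $\sqrt n=o(d_n)$ and $d_n=o(n)$.

The Cauchy–Schwarz inequality and $J(0)=J(1)=0$ yield

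$$
|J(u)-J(x)|\le|u-x|^{1/2},\qquad |J(x)|\le w(x)^{1/2}. \tag{3}
$$

**Remark 2.1.** We discard two null sets once and for all.

First, almost surely no $U_i$ equals $0$, $1$, or one of the countably many values that $F$ takes more than once. Then $Y_i\le y$ is equivalent to $U_i\le F(y)$, simultaneously for all $y$. In particular, the Hermite coefficients of $1_{\{U_1\le x\}}$ of orders $1,\dots,r-1$ vanish.

Second, $\mathrm P(Y_i=Y_j+h)=0$ for $i\ne j$ and any fixed $h$, so there are no ties in the models below. Indeed, $|\gamma(i-j)|<1$, since otherwise $|\gamma|$ would equal $1$ at all multiples of $i-j$. Hence the law of $(\xi_i,\xi_j)$ is absolutely continuous with respect to that of an independent standard normal pair. For such a pair, the claim follows from the continuity of $F$.

## 3. Main results

### 3.1. Asymptotic behavior under stationarity

We begin with the ordinary empirical process. Define the remainder $\rho_k$ by

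$$
N_k(x)=kx+J(x)T_k+\rho_k(x). \tag{4}
$$

**Proposition 3.1.** *Let Assumption 1 hold.*

*(i) We have $\max_k\sup_{x\in[0,1]}|\rho_k(x)|=o_P(d_n)$.*

*(ii) There are random variables $V_n=O_P(d_n)$ such that, for all $k$ and all $x\in[0,1]$,*

$$
|T_k|\le V_n,\qquad |N_k(x)-kx|\le V_n\,\big(w(x)+1/n\big)^{1/2}.
$$

Part (i) is the reduction principle of Dehling and Taqqu (1989). We prove it together with (ii), since one estimate gives both. Lemma 2.1 then carries the proposition over to the ranks.

**Theorem 3.1.** *Let Assumption 1 hold and let $X_i=Y_i$. For every $\lambda<1/2$,*

$$
\max_k\sup_{0<x<1}\frac{1}{d_n\,w(x)^\lambda}\left|\hat G_k(x-)-\frac kn\hat G_n(x-)-J(x)\Big(T_k-\frac knT_n\Big)\right|=o_P(1).
$$

**Remark 3.1.** With $k=\lfloor nt\rfloor$, this is the conclusion of Theorem 3.1 of Betken and Wendler (2022). There it is obtained for those $\lambda<1/3$ which satisfy $n^\lambda=o(d_n^{1-\lambda})$, $n^{2\lambda}d_n=o(n)$ and $d_n^\lambda=o(n^\vartheta)$, where $\vartheta$ is the rate exponent in their Proposition 3.1. We do not need that proposition, but it also follows from our estimate; see Remark A.1.

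To pass to the test statistics, let $a(i)=\psi(i/(n+1))$, where $\psi$ is right-continuous and locally of bounded variation on $(0,1)$. The function $Q_k^\circ$ is constant on each interval $(\frac j{n+1},\frac{j+1}{n+1}]$, $0\le j\le n$, and vanishes on the first and the last one. Summation by parts therefore gives

$$
S_{k,n}(a)=-\int_0^1Q_k^\circ(x)\,d\psi(x).
$$

Moreover, $|\int\Delta_k\,d\psi|\le\|\Delta\|_\lambda\int w^\lambda|d\psi|$.

By the non-central limit theorem of Dobrushin and Major (1979) and Taqqu (1979), $d_n^{-1}T_{\lfloor nt\rfloor}$ converges in distribution in $D[0,1]$ to the Hermite process $Z$ of order $r$ and index $H$. This process has continuous paths and $\operatorname{Var}Z(1)=1$. We use this theorem only for the two corollaries, which follow by continuous mapping.

**Corollary 3.1.** *In the setting of Theorem 3.1, suppose that $\int w^\lambda|d\psi|<\infty$ for some $\lambda<1/2$. Then*

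$$
d_n^{-1}S_n(a)\xrightarrow{\ \mathcal D\ }\left|\int J\,d\psi\right|\ \sup_{t\in[0,1]}|Z(t)-tZ(1)|.
$$

### 3.2. Asymptotic behavior under local alternatives

Now let the observations be shifted after some time $m=m_n\in\{0,\dots,n\}$:

$$
X_i=Y_i+h_n1_{\{i>m\}},\qquad h_n=O(d_n/n). \tag{5}
$$

Here $m_n$ and $h_n$ are deterministic. Put $b_k:=(k\wedge m)^\circ=k\wedge m-km/n$.

**Assumption 2.** The distribution function $F$ has a density of the form $f=\varphi\circ F$. The function $\varphi$ is continuous on $[0,1]$ and satisfies $0\le\varphi\le Cw^\mu$ for some $\mu\in(0,1/2]$.

**Theorem 3.2.** *Let Assumptions 1 and 2 hold, and let the ranks be computed from (5). For every $\lambda<\mu$,*

$$
\max_k\sup_{0<x<1}\frac{1}{d_n\,w(x)^\lambda}\left|\hat G_k(x-)-\frac kn\hat G_n(x-)-J(x)\Big(T_k-\frac knT_n\Big)-h_nb_k\varphi(x)\right|=o_P(1).
$$

**Remark 3.2.** This contains Theorem 3.2 of Betken and Wendler (2022), where $m=\lfloor n\tau\rfloor$, $h_n=cd_n/n$ and $0<\lambda<1/3$. To see this, put $\varphi:=f\circ F^-$ and

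$$
\varphi_h(x):=h^{-1}\big(x-F(F^-(x)-h)\big).
$$

Among their hypotheses are that $F$ is strictly increasing and that, for some $\kappa>0$ and all small $h$,

$$
\varphi\le Cw^{2\lambda},\qquad|\varphi_h-\varphi|\le C|h|^\kappa w^{2\lambda}.
$$

Each $\varphi_h$ is continuous on $(0,1)$, and hence so is the uniform limit $\varphi$. By the first bound, $\varphi$ extends continuously with $\varphi(0)=\varphi(1)=0$. Thus Assumption 2 holds with $\mu=\min\{2\lambda,1/2\}>\lambda$.

Their drift term is $h_nb_k\varphi_{h_n}(x)$. (In the arXiv statement, the normalization $d_n^{-1}$ is printed twice in front of this term. It is meant once, as their Corollary 3.2 shows.) By the second bound, this term differs from ours by $O(d_nh_n^\kappa)=o(d_n)$ in the norm $\|\cdot\|_\lambda$. We therefore obtain their conclusion, with exponent $\lambda$ in place of their smaller exponent $\lambda-\epsilon_1$. Their condition on ratios of densities and their rate conditions are not used.

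**Example.** The standard normal distribution function $\Phi$ satisfies Assumption 2 with $\mu=1/2$. Indeed, $w(\Phi(y))=\Phi(-|y|)\ge\Phi'(|y|+1)$, and $\Phi'(y)^2/\Phi'(|y|+1)$ is bounded.

**Corollary 3.2.** *In the setting of Theorem 3.2, suppose that $m/n\to\tau$, that $nh_n/d_n\to c$, and that $\int w^\lambda|d\psi|<\infty$ for some $\lambda<\mu$. Then*

$$
d_n^{-1}S_n(a)\xrightarrow{\ \mathcal D\ }\sup_{t\in[0,1]}\left|\big(Z(t)-tZ(1)\big)\int J\,d\psi+c\,(t\wedge\tau-t\tau)\int\varphi\,d\psi\right|.
$$

## Appendix: Proofs

### Proofs under stationarity

*Proof of Proposition 3.1.* A *cell* is a subinterval of $(0,1]$ of the form

$$
\big((p-1)2^l/n,\ p2^l/n\big],\qquad l\ge0,\ p\ge1\text{ integers}.
$$

Cells come in at most $\nu:=1+\log_2n$ different lengths. By the binary expansion of $j$, every interval $(0,j/n]$ with $1\le j\le n$ is a disjoint union of cells, at most one of each length. Summing over all cells $I$, we have

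$$
\sum_I|I|\le\nu,\qquad\sum_I\frac{|I|}{\max I}\le\nu\sum_{p\le n}\frac1p\le\nu^2 .
$$

*The remainder on the grid.* For an interval $I=(s,t]\subset(0,1]$ and a cell $A$, put

$$
g_I(\xi_i):=1_{\{U_i\in I\}}-|I|-\big(J(t)-J(s)\big)H_r(\xi_i),\qquad\rho(A,I):=\sum_{i:\ i/n\in A}g_I(\xi_i).
$$

The function $g_I$ is the orthogonal projection of the indicator onto the closed span of the $H_q$ with $q>r$. Its squared norm is therefore at most $|I|$, and (2) gives $|\mathrm E[g_I(\xi_i)g_I(\xi_j)]|\le|\gamma(i-j)|^{r+1}|I|$. Fix $\beta$ with $rD<\beta<\min\{1,(r+1)D\}$. Then $|\gamma(i)|^{r+1}\le C(1+|i|)^{-\beta}$, and so

$$
\mathrm E\,\rho(A,I)^2\le n|A|\,|I|\sum_{|i|<n}|\gamma(i)|^{r+1}\le Cn^{2-\beta}|A|\,|I|. \tag{6}
$$

Let $x=j/n>0$. Splitting $(0,k/n]$ and $(0,x]$ into cells writes $\rho_k(x)$ as a sum of at most $\nu^2$ terms $\rho(A,I)$, each with $\max I\le x$. By the Cauchy–Schwarz inequality,

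$$
\frac{\rho_k(x)^2}{x}\le\nu^2\sum_{A,I}\frac{\rho(A,I)^2}{\max I},
$$

where the sum runs over all pairs of cells. The right-hand side does not depend on $k$ or $x$. By (6), its expectation is at most $C\nu^5n^{2-\beta}$.

Since $g_{(0,x]}=-g_{(x,1]}$, splitting $(x,1]$ into mirror images of cells bounds $\rho_k(x)^2/(1-x)$ in the same way. Hence there is a random variable $M_n\ge0$ with $\mathrm EM_n^2\le C\nu^5n^{2-\beta}$ such that

$$
|\rho_k(x)|\le M_n\,w(x)^{1/2}\qquad\text{for all }k\text{ and all }x\in\{0,1/n,\dots,1\}. \tag{7}
$$

As $\beta>rD$, we obtain from (2) that $M_n=O_P(n^{-\vartheta}d_n)$ for some $\vartheta>0$.

*The leading term.* Let $T^*:=\max_k|T_k|$ and $T(A):=\sum_{i:\,i/n\in A}H_r(\xi_i)$. The same splitting gives

$$
T^*\le\sum_{l:\,2^l\le n}\Big(\sum_{|A|=2^l/n}T(A)^2\Big)^{1/2}.
$$

By Jensen's inequality and stationarity,

$$
\mathrm ET^*\le\sqrt n\sum_{l:\,2^l\le n}2^{-l/2}d_{2^l}.
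$$

The ratio of consecutive summands tends to $2^{H-1/2}>1$, so the sum has the order of its last term. Thus $\mathrm ET^*=O(d_n)$.

*Between grid points.* The function $N_k$ is non-decreasing. By (3), the function $x\mapsto kx+J(x)T_k$ oscillates by at most $1+n^{-1/2}T^*$ on an interval of length $1/n$. Applying (7) at the two grid points enclosing $x$, we get

$$
|\rho_k(x)|\le M_n\big(w(x)+1/n\big)^{1/2}+1+n^{-1/2}T^* \tag{8}
$$

for all $k$ and all $x\in[0,1]$. This proves (i). Together with (3) and (4), it also proves (ii) with $V_n:=M_n+\sqrt n+2T^*$. ∎

*Proof of Theorem 3.1.* Let $\Delta_k(x):=Q_k^\circ(x)-J(x)T_k^\circ$. By (1), it suffices to show that $\|\Delta\|_0=o_P(d_n)$ and $\|\Delta\|_{1/2}=O_P(d_n)$. By Remark 2.1, Lemma 2.1 applies with $K_k(y)=N_k(F(y))$.

*Convergence without weight.* Given $x$, take $y$ from Lemma 2.1(b) and put $u:=F(y)$. Then $Q_k(x)=N_k(u)$ for all $k$, and

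$$
n|u-x|\le|N_n(u)-nu|+1\le V_n+1.
$$

By (4), $\Delta_k(x)=(J(u)-J(x))T_k^\circ+\rho_k^\circ(u)$. Therefore (3) and Proposition 3.1 yield

$$
\|\Delta\|_0\le2V_n\Big(\frac{V_n+1}n\Big)^{1/2}+2\max_k\sup_u|\rho_k(u)|=o_P(d_n).
$$

*Boundedness with weight.* If $w(x)<1/(n+1)$, then $Q_k^\circ(x)=0$ by Lemma 2.1(a). Otherwise $1/n\le2w(x)$. We then apply Lemma 2.1(c) with a point $y$ satisfying $F(y)=x$, and find

$$
|Q_k^\circ(x)|\le2+4V_n\big(3w(x)\big)^{1/2}\le(3\sqrt n+7V_n)\,w(x)^{1/2}.
$$

Since also $|J(x)T_k^\circ|\le2V_nw(x)^{1/2}$, we conclude that $\|\Delta\|_{1/2}\le3\sqrt n+9V_n=O_P(d_n)$. ∎

**Remark A.1.** For $0\le\lambda<1/2$, we also have $\|\rho\|_\lambda=O_P(n^{-\vartheta}d_n)$ for some $\vartheta>0$. This extends Proposition 3.1 of Betken and Wendler (2022). Indeed, for $w(x)\ge1/n$, (8) gives

$$
w(x)^{-\lambda}|\rho_k(x)|\le2M_n+n^\lambda+n^{\lambda-1/2}T^*.
$$

For $x<1/n$, (3) and (4) give the same bound with $2M_n$ replaced by $\sum_{i\le n}U_i^{-\lambda}1_{\{U_i<1/n\}}$, whose mean is at most $2n^\lambda$. The case $x>1-1/n$ is symmetric. An improvement of the exponent from $1/3$ to $1/2$ was anticipated in a conjecture of Buchsteiner (2015).

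### Proofs under local alternatives

*Proof of Theorem 3.2.* Let $\Delta_k(x):=Q_k^\circ(x)-J(x)T_k^\circ-h_nb_k\varphi(x)$. By (1), it suffices to show that $\|\Delta\|_0=o_P(d_n)$ and $\|\Delta\|_\mu=O_P(d_n)$.

For $y\in\mathbb R$, put $u:=F(y)$ and $v:=F(y-h_n)$. Splitting the sample at $m$ gives

$$
K_k(y)=N_{k\wedge m}(u)-N_{k\wedge m}(v)+N_k(v). \tag{9}
$$

Since $F'=\varphi\circ F$ is continuous, the mean value theorem gives

$$
u-v=h_n\varphi(z)\qquad\text{for some }z\text{ between }u\text{ and }v. \tag{10}
$$

*Convergence without weight.* We insert (4) into (9). Using Proposition 3.1 and $|J(u)-J(v)|\le C|h_n|^{1/2}$, we obtain

$$
K_k(y)=kv+(k\wedge m)h_n\varphi(z)+J(v)T_k+o_P(d_n), \tag{11}
$$

uniformly in $k$ and $y$.

Given $x$, take $y$ from Lemma 2.1(b). For $k=n$, (11) shows that $n|v-x|=O_P(d_n)$, uniformly in $x$. Hence $v-x$ and, by (10), $z-x$ tend to zero in probability, uniformly in $x$. Applying $^\circ$ to (11) gives

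$$
\Delta_k(x)=\big(J(v)-J(x)\big)T_k^\circ+h_nb_k\big(\varphi(z)-\varphi(x)\big)+o_P(d_n).
$$

The functions $J$ and $\varphi$ are uniformly continuous, $|T_k^\circ|\le2V_n$, and $|h_nb_k|\le Cd_n$. Thus $\|\Delta\|_0=o_P(d_n)$.

*Boundedness with weight.* Write $w=w(x)$ and $\delta:=d_n/n$, and let $n$ be so large that $d_n\ge\sqrt n$. By (3) and Assumption 2,

$$
|J(x)T_k^\circ|+|h_nb_k\varphi(x)|\le C(V_n+d_n)w^\mu .
$$

It remains to prove the same bound for $|Q_k^\circ(x)|$. If $w^{1-\mu}\le\delta$, then Lemma 2.1(a) gives $|Q_k^\circ(x)|\le2nw\le2d_nw^\mu$.

Suppose now that $w^{1-\mu}>\delta$. Then $w\ge w^{2-2\mu}>\delta^2\ge1/n$. Choose $y$ with $u=F(y)=x$ and put $s:=|x-v|$. By (10) and Assumption 2,

$$
s\le C\delta\,(w+s)^\mu\le Cw\,(1+s/w)^\mu .
$$

As $\mu<1$, this forces $s/w\le C$. Consequently $w(v)\le Cw$, and the first inequality gives $ns\le Cd_nw^\mu$. Applying Proposition 3.1(ii) to the three terms in (9), we get

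$$
|K_k(y)-kx|\le CV_nw^{1/2}+ns\le C(V_n+d_n)w^\mu .
$$

Finally, $1\le(nw)^{1/2}\le d_nw^\mu$, so Lemma 2.1(c) yields $|Q_k^\circ(x)|\le C(V_n+d_n)w^\mu$. ∎
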